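# Sharp spectral rigidity of warped products without the spin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chai, Pyo and Wan proved a Llarull-type rigidity theorem for spin manifolds that map to a warped product over a sphere and satisfy a lower bound on $-\Delta+cR$, with $c>1/4$. We remove the spin assumption in every dimension $n\ge3$, extend the range to $c>\frac{n-1}{4n}$, and show that this range is optimal. We also determine exactly which end behaviour of the model gives rigidity. Finally, we prove the corresponding theorem for compact non-spin bands in all dimensions; it was known for $n\le4$.

## 1. Introduction

Throughout, $n\ge3$, $k=n-1$, manifolds and maps are smooth, and $R$ denotes scalar curvature. For $\gamma\ge0$ and a continuous function $P$, we write $-\gamma\Delta+R\ge P$ if
$$\int\gamma|\nabla\psi|^2+(R-P)\psi^2\ge0\qquad\text{for all }\psi\in C_c^\infty .$$
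For $\gamma=0$ this is the pointwise bound $R\ge P$. In the notation of [CPW], $\gamma=1/c$.

### The models

Let $I$ be an interval, let $v:I\to(0,\infty)$ have $v'/v$ strictly decreasing, and let $b>0$. On $I\times S^k$ put
$$\phi=b\,v^{(4-\gamma)/2},\qquad g_0=dt^2+\phi^2g_{S^k},\qquad \mu=R_{g_0}-\gamma\frac{\Delta_{g_0}v}{v}.\tag{1}$$
For $\gamma<4$ these are all the warped products with strictly log-concave $\phi$. For example, let $p=k+\frac{\gamma}{4-\gamma}$. Then $\phi=\sqrt{\frac{k(k-1)}{p(p-1)}}\,\sin t$ gives the constant $\mu=p(p+1)$. Up to scale, this is the model of [CPW, Theorem 1.3]. For $\gamma=4$ the model is a round cylinder, and for $\gamma>4$ the function $\phi$ is log-convex.

Call a map $\Phi=(\Theta,F):(M^n,g)\to I\times S^k$ *weakly contracting* if
$$|d\Theta|\le1\qquad\text{and}\qquad\phi(\Theta)^2|dF|^2\le k,$$
where $|dF|$ is the Hilbert–Schmidt norm. Every map that is 1-Lipschitz with respect to $g_0$ is weakly contracting.

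### Previous results

* For $\gamma=0$ and spin manifolds, Bär–Brendle–Hanke–Wang [BBHW] and Wang–Xie [WX] extended Llarull's theorem [L] to log-concave warped products, including the sphere with two antipodal points removed.
* Chai–Pyo–Wan [CPW, Theorems 1.3 and 1.5] proved rigidity of open models for $0<\gamma<4$, spin manifolds and 1-Lipschitz maps.
* Chai–Wan [CW, Theorem 1.4] proved rigidity of compact bands without the spin assumption for $n=3,4$ and $\gamma<\frac{4(n-1)}{n-2}$ (their $\gamma$ is half of ours). They also treated conical ends under additional asymptotic hypotheses. They note that non-spin band rigidity is open in higher dimensions, even for $\gamma=0$.
* In all dimensions and without spin, Wang–Wang–Xie–Zhu [WWXZ] proved the Lipschitz forms of the theorems of Llarull and Listing for closed manifolds, and scalar–mean rigidity of strictly convex Euclidean domains. G. Zhu [Z1] proved rigidity of the unwarped products $S^j\times T^l\times\mathbb R$ among complete manifolds, and a weighted band width estimate.

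### New results

**Theorem A.** *Let $I$ be an open interval, bounded or not, and suppose $v$ attains its maximum at $t_*\in I$. Consider the condition*
$$\gamma<\frac{4n}{n-1}\qquad\text{and}\qquad\int\frac{dt}{v^2\phi^{n-1}}\ \text{ diverges at both ends of }I.\tag{$*$}$$

1. *Assume $(*)$. Let $(M^n,g)$ be connected, oriented and without boundary. It need not be spin or complete. Let $\Phi=(\Theta,F):M\to I\times S^k$ be proper, weakly contracting and of nonzero degree. If $-\gamma\Delta_g+R_g\ge\mu\circ\Theta$, then $\Phi$ is an isometry onto $(I\times S^k,g_0)$.*
2. *If $\gamma>0$ and $(*)$ fails, there is a metric $g\ge g_0$ on $I\times S^k$ with $g\ne g_0$ and $-\gamma\Delta_g+R_g\ge\mu$.*

Thus, for every $\gamma>0$, condition $(*)$ is necessary and sufficient for rigidity. For $\gamma=0$ we prove sufficiency only.

The sine models satisfy $(*)$, so Theorem A contains [CPW, Theorem 1.3]. It also contains [CPW, Theorem 1.5]; see the remark in §7. Taking $\gamma=0$ and $\phi=\sin t$ gives non-spin rigidity of the twice punctured sphere in all dimensions. The new range $4\le\gamma<\frac{4n}{n-1}$ includes Perelman's operator $-4\Delta+R$, with the Gaussian-weighted cylinder as a model.

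A *band* is a compact oriented manifold $M$ with a decomposition $\partial M=\partial_-M\sqcup\partial_+M$ into unions of components. Let $H$ be the mean curvature of $\partial M$, that is, the tangential divergence of the outer unit normal $\mathbf n$. For $u>0$ put
$$S_u=R-\gamma\frac{\Delta u}{u},\qquad H_u=H+\frac\gamma2\,\partial_{\mathbf n}\log u .$$
For $\gamma<\frac{4(n-1)}{n-2}$ define
$$\Gamma=4k-(k-1)\gamma>0,\qquad\kappa=\frac{4n-k\gamma}{\Gamma},\qquad h_0=\frac\Gamma2\,\frac{v'}v .$$

**Theorem B.** *Let $I=[t_-,t_+]$ and $0\le\gamma<\frac{4(n-1)}{n-2}$. Let $(M^n,g)$ be a connected band. Let $\Phi=(\Theta,F):M\to I\times S^k$ be weakly contracting, with $\Theta=t_\pm$ on $\partial_\pm M$, and of nonzero degree. Suppose some $u>0$ satisfies*
$$S_u\ge\mu\circ\Theta\ \text{ on }M,\qquad H_u\ge\pm h_0(t_\pm)\ \text{ on }\partial_\pm M.$$
*Then $\Phi$ is an isometry. If $\gamma>0$, then $u$ is a constant multiple of $v\circ\Theta$.*

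This extends [CW, Theorem 1.4] to all dimensions and settles the case left open there.

### Method and credit

We use Gromov's $\mu$-bubbles [G, CL] and Schoen–Yau descent [SY]. The idea of removing singular sets by a superharmonic function and shielding comes from [BHHSZ, BW, BZ]. As in Bi's note [Bi], which follows work of OpenAI, we blow up the prescribed mean curvature rather than the metric.

Section 4 adapts to singular hypersurfaces the trace norm comparison and the Robin problem on a cylinder used in [WWXZ]. The perturbed Riccati barrier in §6 is in the spirit of [Z2]. The threshold $c>\frac{n-1}{4n}$ also occurs in the spectral width estimate of [HKKZ].

The proofs below rely only on classical elliptic theory and geometric measure theory.

## 2. Bubbles and their singular sets

Let $D$ be a relatively compact open subset of an oriented Riemannian $m$-manifold, $m\ge2$. Let $u>0$ be smooth near $\overline D$, and let $h\in C^\infty(D)$. For sets $E\subset D$ of finite perimeter put
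$$\mathcal A(E)=\int_{D\cap\partial^*E}u^2+\int_{D\setminus E}h^+u^2+\int_Eh^-u^2\in[0,\infty].$$
If $\mathcal A$ is finite on some set, BV compactness and Fatou's lemma give a minimizer. If $E$ minimizes $\mathcal A$ under compactly supported changes, we call $\overline\Sigma=D\cap\partial E$ a *bubble*.

Such an $E$ is locally an almost minimizer of perimeter for the metric $u^{4/(m-1)}g$. We use two classical facts; see [Ma, Part III], and [Mo] for the Riemannian setting.

* **(G1)** We have $\overline\Sigma=\Sigma\sqcup\mathcal S$, where $\Sigma$ is a smooth hypersurface with $E$ on one side and $\mathcal S$ is closed in $D$. The set $\mathcal S$ is empty if $m\le7$, and $\mathcal H^s(\mathcal S)=0$ for $s>m-8$. The same holds for perimeter minimizers in $\mathbb R^m$.
* **(G2)** Let $x_j$ lie in a compact subset of $\overline\Sigma$ and let $r_j\to0$. Then the rescalings of $E$ about $x_j$ by $1/r_j$ subconverge to a perimeter minimizer in $\mathbb R^m$, and limits of singular points are singular.

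**Stability.** Let $\nu$ be the unit normal of $\Sigma$ pointing out of $E$, and put $f=\log u$. The first and second variation formulas give $H+2\partial_\nu f=h$ and
$$\int_\Sigma u^2\Big(|\nabla\varphi|^2-\big(\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2-2\nabla^2f(\nu,\nu)+\partial_\nu h\big)\varphi^2\Big)\ge0$$
for $\varphi\in C_c^\infty(\Sigma)$. By the Gauss equation,
$$2\mathrm{Ric}(\nu,\nu)+2|\mathrm{II}|^2-4\nabla^2f(\nu,\nu)=R-4\frac{\Delta u}u-R_\Sigma+|\mathrm{II}|^2+h^2+4|\nabla^\Sigma f|^2+4\Delta_\Sigma f .$$
Put $\varphi=\psi/u$ and integrate by parts. For $\psi\in C_c^\infty(\Sigma)$ this gives
$$\int_\Sigma4|\nabla\psi|^2+R_\Sigma\psi^2\ge\int_\Sigma2|\nabla\psi-\psi\nabla^\Sigma f|^2+\Big(R-4\frac{\Delta u}u+h^2+|\mathrm{II}|^2+2\partial_\nu h\Big)\psi^2.\tag{2}$$

**Barriers.** Let $B$ be a smooth relatively compact domain. Let $Z$ be a vector field on $\overline B$ with $|Z|\le1$ that equals the outer unit normal at all points of $\partial B$ not interior to $E$. The divergence theorem on $B\setminus E$ gives
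$$\mathcal A(E\cup B)-\mathcal A(E)\le\int_{B\setminus E}\big(\operatorname{div}(u^2Z)-hu^2\big).\tag{3}$$
If the integrand is negative, a minimizer therefore contains $B$. The same argument applies to the complement of $E$, with $-h$ in place of $h$.

**Lemma 1.** *Let $K$ be a compact subset of a bubble, let $\mathcal S_0=\mathcal S\cap K$, and let $\Sigma_0\subset K$ be an open subset of $\Sigma$. Let $U$ be a neighbourhood of $\mathcal S_0$ in $K$, let $Y$ be a bounded vector field on $\Sigma_0$, and let $A,\varepsilon>0$.*

*Then there is a smooth $w\ge1$ on $\Sigma_0$ with $w<2$ outside $U$, $w\to\infty$ at $\mathcal S_0$, $|\nabla w|\le Cw^{5/4}$, and*
$$\int_{\Sigma_0}|\nabla\psi-\psi Y|^2\ge\int_{\Sigma_0}\Big(\tfrac14|\nabla\log w|^2+A\,1_{\{w\ge2\}}-\varepsilon\Big)\psi^2\qquad(\psi\in C_c^\infty(\Sigma_0)).\tag{4}$$

*Proof.* If $\mathcal S_0=\emptyset$, take $w=1$. Otherwise $m\ge8$. Put $s=m-\frac{31}4$ and $\alpha=m-\frac72$.

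*Step 1: for small $r$, the set $\mathcal S_0$ is covered by $Cr^{-s}$ ambient balls of radius $r$ centred in $\mathcal S_0$* (compare [CN]).

We claim that there is $\theta\in(0,1)$ with the following property. For $x\in\mathcal S_0$ and $r\le\theta$, the set $\mathcal S_0\cap B_r(x)$ is covered by finitely many balls centred in $\mathcal S_0$, with radii $r_i\ge\theta r$ and $\sum r_i^s\le r^s/2$.

If not, take counterexamples $(x_j,r_j)$ with $\theta_j\to0$ and apply (G2). By (G1), the singular set of the limit in the closed unit ball is covered by finitely many open balls whose radii satisfy $\sum(3\rho_i)^s\le1/2$. By (G2), these balls cover the rescaled set $\mathcal S_0\cap B_{r_j}(x_j)$ for large $j$. Discard those that miss it, recentre the others, and triple their radii. This contradicts the choice of $(x_j,r_j)$.

Now start with a finite cover by balls of radius $\theta$, and repeatedly apply the claim to every ball of radius larger than $r$. The process ends with radii in $[\theta r,r]$ and $\sum r_i^s\le C$. This proves Step 1.

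*Step 2: a superharmonic function.* For $x\in\mathcal S_0$ let $r_x$ be the ambient distance to $x$. Let $G_x$ be $r_x^{-\alpha}$ times a fixed cutoff in $r_x$, equal to $1$ near $0$ and supported below the injectivity radius.

The mean curvature of $\Sigma_0$ is bounded, so $\Delta_\Sigma r_x^2\ge2(m-1)-Cr_x$ near $x$. Hence
$$-\Delta_\Sigma r_x^{-\alpha}\ge\alpha\big(\tfrac12-Cr_x\big)r_x^{-\alpha-2}.$$
It follows that for every $B>0$ there is $C_B$, independent of $x$, such that
$$-\Delta_\Sigma G_x\ge B(G_x+|\nabla G_x|)-C_B\quad\text{on }\Sigma_0.\tag{5}$$

For large $i$, let $X_i$ be the set of centres from Step 1 with $r=2^{-i}$. Define
$$G=\sum_i2^{-i(\alpha-4)}\sum_{x\in X_i}G_x .$$
The sum of all coefficients is at most $C\sum2^{-i/4}<\infty$. So $G$ is smooth away from $\mathcal S_0$ and satisfies (5), with a new $C_B$.

Put $\varrho=\operatorname{dist}(\cdot,\mathcal S_0)$. The terms with $2^{-i-1}<\varrho\le2^{-i}$ show that $G\ge c\varrho^{-4}$ near $\mathcal S_0$. Also $|\nabla G|\le\alpha G/\varrho+C$. Thus $w=1+\delta G$ has the first three properties for small $\delta>0$.

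*Step 3: proof of (4).* Expand $|\nabla\psi-\psi Y-\frac12\psi\nabla\log w|^2\ge0$ and integrate by parts:
$$\int|\nabla\psi-\psi Y|^2\ge\int\Big(\tfrac14|\nabla\log w|^2-\frac{\Delta_\Sigma w+2\langle Y,\nabla w\rangle}{2w}\Big)\psi^2.$$
Take $B\ge\max(4A,2\sup|Y|)$. By (5),
$$-\frac{\Delta_\Sigma w+2\langle Y,\nabla w\rangle}{2w}\ge\frac B2\Big(1-\frac1w\Big)-\frac{\delta C_B}2 .$$
This gives (4) for small $\delta$. ∎

## 3. An obstruction for maps to Euclidean space

Let $\|\cdot\|_1$ denote the trace norm, that is, the sum of the singular values. For a map $V$ from a Riemannian manifold to a Euclidean space put
$$\mathcal E(V)=|V|^2-2\|dV\|_1 .$$
Call $V$ *tame* if $\|dV\|_1\le C(1+|V|^{7/4})$ for some constant $C$.

**Lemma 2.** *Let $V$ be a tame map to $\mathbb R^j$ and let $\varepsilon>0$.*

*(a) There is $\delta\in(0,1)$ such that $\mathcal E\big((1+\delta)(V-y)\big)\ge\mathcal E(V)-\varepsilon$ for all sufficiently small $y\in\mathbb R^j$.*

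*(b) There are $L\ge2$ and a diffeomorphism $\Psi:B_L(0)\to\mathbb R^j$ of the form $\Psi(z)=\eta(|z|)z$, with $\eta\ge1$ everywhere and $\eta\le2$ on $[0,1]$, with the following property. On $\{|V|<L\}$, the map $\Psi\circ V$ is tame and $\mathcal E(\Psi\circ V)\ge\mathcal E(V)-\varepsilon$.*

*Proof.* (a) The left side is at least $(1+\delta)\mathcal E(V)-C_\delta|y|^2$, and $\mathcal E(V)$ is bounded below by tameness.

(b) Fix a smooth nondecreasing $\beta:[0,1)\to[1,\infty)$ equal to $1$ on $[0,\frac12]$ and to $(1-s)^{-2}$ near $s=1$. Put $\eta(r)=(1+\delta)\beta(r/L)$, with $\delta$ from (a). The operator norm of $d\Psi$ is at most $C\beta^{3/2}$, with $C$ independent of $L$. This gives tameness.

Where $|V|\le L/2$, apply (a) with $y=0$. Where $|V|\ge L/2$ and $L$ is large,
$$\mathcal E(\Psi\circ V)\ge\beta^2\big((1+\delta)^2|V|^2-2C\|dV\|_1\big)\ge|V|^2\ge\mathcal E(V).\qquad∎$$

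**Proposition 3.** *Let $N^m$, $m\ge1$, be an oriented Riemannian manifold without boundary, possibly incomplete or disconnected. Let $V:N\to\mathbb R^m$ be proper, tame and of nonzero degree. Then there is no $\varepsilon>0$ such that*
$$-4\Delta+R\ge\varepsilon-\mathcal E(V).$$

The harmonic oscillator, $V(x)=x$ on $\mathbb R^m$, satisfies the inequality with $\varepsilon=0$.

*Proof.* Suppose such an $\varepsilon$ exists. We derive a contradiction by induction on $m$, decreasing $\varepsilon$ finitely many times without renaming it.

*Preparation.* By Lemma 2(a), we may assume that $0$ is a regular value of the last component $V_m$. Apply Lemma 2(b) with $\varepsilon/4$, and let $D=\{|V|<L\}$. This set is relatively compact.

On a compact smooth domain containing $\overline D$ in its interior, choose a smooth function $P$ within $\varepsilon/4$ of $R+\mathcal E(V)$. Let $u>0$ be a first Dirichlet eigenfunction of $-4\Delta+P$ on each component. Rename $\Psi\circ V$ as $V$. Then $V:D\to\mathbb R^m$ is proper, tame and of nonzero degree, the function $u$ is smooth and positive near $\overline D$, and
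$$R-4\frac{\Delta u}u+\mathcal E(V)\ge\varepsilon\quad\text{on }D.\tag{6}$$

*The case $m=1$.* On some component of $D$, parametrized by arc length, $V$ runs from $-\infty$ to $+\infty$. The function $q=2u'/u$ is bounded, and (6) reads
$$-2q'-q^2+V^2-2|V'|\ge\varepsilon .$$
At the first zero of $q+V$ we have $q^2=V^2$ and $-q'\le V'$. This is a contradiction.

*The bubble.* Let $m\ge2$ and write $V=(V^\flat,h)$ with $h=V_m$. The set $\{h>0\}$ has finite $\mathcal A$, so there is a minimizer $E$.

Suppose that $\ell=|V(x)|$ is large and $h(x)\ge\ell/2$. Put $r=\ell^{-7/8}$. By tameness, $V$ changes by at most $C\ell^{7/8}$ along geodesics of length at most $r$ from $x$, as long as they remain in $D$. By properness they cannot leave $D$. Hence $\overline{B_r(x)}\subset D$, and $h\ge\ell/4$ on this ball.

The field $Z=\nabla(r_x^2)/(2r)$ satisfies $\operatorname{div}(u^2Z)\le C\ell^{7/8}u^2<hu^2$. The constant is uniform because $\overline D$ is compact. By (3), $x$ is interior to $E$. In the same way, $x$ is exterior to $E$ if $\ell$ is large and $h(x)\le-\ell/2$.

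Consequently $|V|\le C+2|V^\flat|$ on $\overline\Sigma$. So $V^\flat$ is proper on $\overline\Sigma$ and tame on $\Sigma$.

The trace norm of a square matrix is the maximum of its inner products with orthogonal matrices. Restricting to block diagonal ones gives
$$\|dV\|_1\ge|\partial_\nu h|+\|d(V^\flat|_\Sigma)\|_1 .$$
Put $Y=\nabla^\Sigma\log u$. By (2) and (6), the map $W=V^\flat|_\Sigma$ satisfies
$$\int_\Sigma4|\nabla\psi|^2+\big(R_\Sigma+\mathcal E(W)\big)\psi^2\ge\int_\Sigma2|\nabla\psi-\psi Y|^2+\varepsilon\psi^2.\tag{7}$$

*The degree.* By (G1), $V^\flat(\mathcal S)$ is a null set. Choose a small $y\notin V^\flat(\mathcal S)$ that is a regular value of both $V^\flat$ and $V^\flat|_\Sigma$.

On the oriented curve $\mathcal C=(V^\flat)^{-1}(y)$, the function $h$ is proper and has degree $\pm\deg V$. Points of $\mathcal C$ with $h\gg0$ lie in $E$, and those with $h\ll0$ do not. The curve avoids $\mathcal S$ and enters or leaves $E$ transversally at each point of $\mathcal C\cap\Sigma$. Hence the signed number of preimages of $y$ in $\Sigma$ is $\pm\deg V\neq0$.

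*Shielding the singular set.* Using Lemma 2 on $\Sigma$, put
$$W_1=(1+\delta)(V^\flat-y),\qquad\Sigma_0=\Sigma\cap\{|W_1|<L\},\qquad W=\Psi\circ W_1,$$
with new $L$ and $\Psi$. Then (7) holds on $\Sigma_0$ for this new $W$.

The set $K=\overline\Sigma\cap\{|W_1|\le L\}$ is compact. For some $c>0$, the set $U=K\cap\{|W_1|>c\}$ contains $\mathcal S\cap K$. Choose $C_0>0$ with $\|dW\|_1\le|W|^2+C_0$. Take $w$ from Lemma 1, with $A=2C_0^2/c^2$ and error $\varepsilon/2$. For small $\sigma>0$ define
$$\zeta=\sigma w^{1/3},\qquad\widetilde V=(1+\zeta)W .$$

The map $\widetilde V:\Sigma_0\to\mathbb R^{m-1}$ is proper. Indeed, a divergent sequence in $\Sigma_0$ can accumulate in $K$ only on $\{|W_1|=L\}$ or on $\mathcal S$, and $|\widetilde V|\to\infty$ in both cases. It is tame because $|\nabla\zeta|\le C\zeta^{7/4}$, $|W|\ge c$ on $U$, and $\zeta$ is bounded outside $U$. It is a positive multiple of $V^\flat-y$, so its degree is nonzero.

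We have
$$2|\nabla\zeta||W|=\tfrac23\zeta|W||\nabla\log w|\le\tfrac49\zeta^2|W|^2+\tfrac14|\nabla\log w|^2 .$$
Therefore
$$\mathcal E(\widetilde V)\ge\mathcal E(W)+\tfrac59\zeta^2|W|^2-2C_0\zeta-\tfrac14|\nabla\log w|^2.$$
The expression $\frac59\zeta^2|W|^2-2C_0\zeta$ is at least $-A$ on $\{w\ge2\}\subset U$, and at least $-4C_0\sigma$ elsewhere. For small $\sigma$, (4) and (7) now give
$$-4\Delta+R_\Sigma\ge\varepsilon/4-\mathcal E(\widetilde V)\quad\text{on }\Sigma_0.$$
This contradicts the induction hypothesis. ∎

## 4. Maps from a singular bubble to the sphere

**Proposition 4.** *Let $\overline\Sigma=\Sigma\sqcup\mathcal S$ be a compact bubble in an oriented $n$-manifold $M$, and let $F:M\to S^k$ be smooth. Let $e\notin F(\mathcal S)$ be a regular value of $F|_\Sigma$ whose signed number of preimages is nonzero. Then there is no $\varepsilon>0$ such that*
$$-2\Delta+R_\Sigma\ge\tfrac{k-1}k\|d(F|_\Sigma)\|_1^2+\varepsilon\quad\text{on }\Sigma.\tag{8}$$

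*Proof.* Assume (8), and write $dF$ for $d(F|_\Sigma)$. We construct a counterexample to Proposition 3 in dimension $n$. Put $a=\frac{4k}{k-1}>4$, the coefficient of the conformal Laplacian in dimension $n$.

*Step 1: a conformal cylinder.* For a small $\varepsilon_1>0$, choose a bounded smooth function $\ell$ on $\Sigma$ with
$$\ell\ge\|dF\|_1+2\varepsilon_1,\qquad\tfrac4a\ell^2\le\tfrac4a\|dF\|_1^2+\tfrac\varepsilon2 .$$
Put $\lambda=\ell-\varepsilon_1$. On the product $N=\Sigma\times[-T,T]$ consider the quadratic form
$$Q(\psi)=\int_N\Big((a-4)|\nabla^\Sigma\psi|^2+a\psi_t^2+\tfrac4a\ell^2\psi^2\Big)-2\int_{\partial N}\lambda\psi^2 .$$
Comparison with the minimizer $\cosh(2\ell t/a)$ on each half of the interval gives
$$\int_{-T}^T\big(a\psi_t^2+\tfrac4a\ell^2\psi^2\big)dt\ge2\ell\tanh(2\ell T/a)\big(\psi(T)^2+\psi(-T)^2\big).$$
Since $\sup\lambda/\ell<1$ and $\inf\ell>0$, we can fix $T$ so large that $Q$ is coercive on the $H^1$-closure of $C_c^\infty(N)$. Here supports may meet $\partial N=\Sigma\times\{\pm T\}$.

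As $\Sigma$ has finite area, $Q(\psi)-4\int_{\partial N}\lambda\psi$ has a unique minimizer $\xi_0$ in this space. Comparison with $|\xi_0|$ shows that $\xi_0\ge0$. By local elliptic regularity, $\xi=1+\xi_0$ is smooth up to $\partial N$. It satisfies
$$Q(\xi,\psi)=\int_N\tfrac4a\ell^2\psi\qquad(\psi\in C_c^\infty(N)).\tag{9}$$
In particular, $a\,\partial_{|t|}\xi=2\lambda\xi$ on $\partial N$.

Put
$$\Omega=\xi^{2/(k-1)}\ge1,\qquad\tilde g=\Omega^2(g_\Sigma+dt^2),\qquad\mathbf n=\operatorname{sign}(t)\,\Omega^{-1}\partial_t .$$
Tildes refer to $\tilde g$. The boundary condition says that
$$\widetilde{\operatorname{div}}\,\mathbf n=\lambda/\Omega\quad\text{on }\partial N.\tag{10}$$

Let $\chi$ be compactly supported in the interior of $N$, and put $\psi=\xi\chi$. By (9),
$$Q(\psi)=Q(\xi,\xi\chi^2)+\int\xi^2\big((a-4)|\nabla^\Sigma\chi|^2+a\chi_t^2\big)\ge\int\xi^2\big((a-4)|\nabla\chi|^2+4\chi_t^2\big).$$
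Applying (8) on each slice gives
$$\int a|\nabla\psi|^2+R_\Sigma\psi^2\ge Q(\psi)+\int2|\nabla^\Sigma\psi|^2+\tfrac\varepsilon2\psi^2.$$
By conformal covariance of $-a\Delta+R$, we conclude that
$$\begin{aligned}\int\big(4|\tilde\nabla\chi|^2+\tilde R\chi^2\big)\,d\tilde v&=\int a|\nabla\psi|^2+R_\Sigma\psi^2-(a-4)\xi^2|\nabla\chi|^2\\&\ge\int4\xi^2\chi_t^2+2|\nabla^\Sigma\psi|^2+\tfrac\varepsilon2\psi^2 .\end{aligned}\tag{11}$$

*Step 2: shielding the singular set.* Choose a closed spherical cap $O$ centred at $e$ and disjoint from $F(\mathcal S)$. Identify $S^k\setminus\{e\}$ with $\mathbb R^k$ stereographically, with $-e$ as the origin. In these coordinates put
$$\pi_t(z)=\theta(t)\,\omega(z)\,z .$$
Here $\omega:\mathbb R^k\to[0,1]$ has compact support and equals $1$ on $S^k\setminus O$. The function $\theta:[-T,T]\to[0,1]$ equals $0$ near $-T$ and $1$ near $T$. Setting $\pi_t(e)=-e$ gives smooth maps $\pi_t:S^k\to S^k\setminus\{e\}$.

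Define $P(x,t)=\pi_t(F(x))\in S^k\subset\mathbb R^n$. Choose $C_0>0$ with $\|dP\|_1\le C_0$ in the product metric.

Apply Lemma 1 with $K=\overline\Sigma$, $\Sigma_0=\Sigma$, $U=\overline\Sigma\setminus F^{-1}(O)$, $Y=0$, $A=9C_0^2$ and error $\varepsilon/4$. The sublevel sets of $w$ in $\Sigma$ are compact. Since $\xi^2dv=\Omega^{-2}d\tilde v$, inequality (11) implies
$$\int\big(4|\tilde\nabla\chi|^2+\tilde R\chi^2\big)d\tilde v\ge\int\big(4(\mathbf n\chi)^2+\mathcal G\chi^2\big)d\tilde v,\tag{12}$$
where
$$\mathcal G=\Omega^{-2}\big(\tfrac14|\nabla\log w|^2+9C_0^2\,1_{\{w\ge2\}}+\tfrac\varepsilon4\big).$$

Choose $\sigma\in(0,\frac12)$ so small that $16C_0\sigma\Omega\le\varepsilon$ and $8\sigma\Omega\le\varepsilon_1$ on the compact set $\{w\le2\}\times[-T,T]$. Put $\zeta_0=\sigma w^{1/3}$. As in §3,
$$\tilde{\mathcal E}(\zeta_0P)\ge\tfrac59\zeta_0^2-2C_0\zeta_0/\Omega-\tfrac14\Omega^{-2}|\nabla\log w|^2 .$$
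On $\{w\ge2\}$ we use $2C_0\zeta_0/\Omega\le\frac19\zeta_0^2+9C_0^2\Omega^{-2}$. On $\{w<2\}$ we use $2C_0\zeta_0/\Omega\le\frac\varepsilon4\Omega^{-2}$. Thus $\mathcal G+\tilde{\mathcal E}(\zeta_0P)\ge\frac49\sigma^2$.

Since $\Omega\ge1$, the map $\zeta_0P$ is tame for $\tilde g$. Lemma 2(b) gives a relatively compact open set $\Sigma_1=\{\zeta_0<L\}\subset\Sigma$ containing $\{w\le2\}$, and a proper function $\zeta=\eta(\zeta_0)\zeta_0$ on $\Sigma_1$, such that
$$\zeta P\text{ is tame},\qquad\zeta\le4\sigma\text{ on }\{w\le2\},\qquad\mathcal G+\tilde{\mathcal E}(\zeta P)\ge\sigma^2/3.\tag{13}$$

*Step 3: a boundary layer.* We now work on $N_1=\Sigma_1\times(-T,T)$, where $\Omega$ and its derivatives are bounded. Fix a smooth nonincreasing $\rho_1:(0,\infty)\to[0,\infty)$ equal to $s^{-2}$ near $s=0$ and to $0$ for $s\ge1$. For small $\tau>0$ put
$$r=(T-|t|)\Omega,\qquad\rho=\rho_1(r/\tau).$$
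Then $\rho$ is supported in $\{T-|t|\le\tau\}$. There $\mathbf nr=-1+O(r)$, and the component of $\tilde\nabla r$ orthogonal to $\mathbf n$ is $O(r)$. Hence
$$|\tilde\nabla\rho|-\mathbf n\rho\le Cr^2\tau^{-1}|\rho_1'(r/\tau)|\le C'\tau(1+\rho),\tag{14}$$
with constants independent of $\tau$.

Let $\hat F=F$ for $t>0$ and $\hat F=-e$ for $t\le0$. Define the smooth map
$$V=\rho\hat F+\zeta P:N_1\to\mathbb R^n .$$
On the support of $\rho$ we have $P=\hat F$ unless $F\in O$. In that case $w<2$ and $\zeta\le4\sigma$. Therefore
$$|V|\ge\rho+\zeta-8\sigma,\qquad|V|^2\ge\rho^2+\zeta^2-\rho\,\varepsilon_1/\Omega.\tag{15}$$
The first inequality shows that $V$ is proper. Together with $|\tilde\nabla\rho|\le C_\tau(1+\rho^{3/2})$, it also shows that $V$ is tame.

Expanding $(2\mathbf n\chi+\rho\chi)^2\ge0$ and integrating by parts gives
$$\int4(\mathbf n\chi)^2d\tilde v\ge\int\big(2\widetilde{\operatorname{div}}(\rho\mathbf n)-\rho^2\big)\chi^2d\tilde v.$$
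By (13), (14) and (15),
$$\mathcal G+\tilde{\mathcal E}(V)+2\widetilde{\operatorname{div}}(\rho\mathbf n)-\rho^2\ge\frac{\sigma^2}3+2\rho\Big(\widetilde{\operatorname{div}}\,\mathbf n-\frac{\|dF\|_1+\varepsilon_1/2}\Omega\Big)-2C'\tau(1+\rho).$$
By (10), the large bracket is at least $\varepsilon_1/(2\Omega)$ on $\partial N$. Since $\Sigma_1$ is relatively compact, the bracket has a fixed positive lower bound on the support of $\rho$ for all small $\tau$. So the right side is at least $\sigma^2/4$ for small $\tau$. With (12) we obtain
$$-4\tilde\Delta+\tilde R\ge\sigma^2/4-\tilde{\mathcal E}(V)\quad\text{on }N_1 .$$

*Step 4: the degree.* We count the solutions of $V=\Lambda e$ for large $\Lambda>0$.

There are none with $\rho=0$, because $P\ne e$. There are none with $\rho>0$ and $t<0$, because there $V=-(\rho+\zeta)e$.

Suppose $\rho>0$ and $t>0$. The component of $P$ orthogonal to $e$ is a nonnegative multiple of that of $F$. A solution must therefore have $F=\pm e$. The value $F=-e$ is excluded because it gives $P=-e$.

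Near each $x\in\Sigma$ with $F(x)=e$ we have $V=\rho F-\zeta e$. The segment $\{x\}\times(0,T)$ contains exactly one solution, and $\rho_t>0$ there. At this solution $dV=\rho\,dF+e\,d(\rho-\zeta)$. So its sign is that of $\det dF_x$, up to a fixed orientation convention. Hence $\deg V\ne0$, contradicting Proposition 3. ∎

## 5. A strict inequality on bands

**Proposition 5.** *Let $0\le\gamma<\frac{4(n-1)}{n-2}$. Let $(M^n,g)$ be a band, possibly disconnected, and let $F:M\to S^k$ satisfy $\deg(F|_{\partial_-M})\ne0$. Then there are no smooth functions $u>0$ and $h$ on $M$ such that $H_u>\pm h$ on $\partial_\pm M$ and*
$$S_u+\kappa h^2-2|dh(\nu)|-\tfrac{k-1}k\big\|dF|_{\nu^\perp}\big\|_1^2>0\quad\text{for all unit vectors }\nu.\tag{16}$$

*Proof.* Suppose they exist. Put $\omega=\frac\gamma{2k}\log u$, $\hat g=e^{2\omega}g$, $\hat h=e^{-\omega}h$ and $\hat\nu=e^{-\omega}\nu$. Note that $\kappa=\frac nk-\frac\gamma{k\Gamma}$. The conformal change formulas give $\hat H=e^{-\omega}H_u$ and
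$$e^{2\omega}\Big(\hat R+\frac nk\hat h^2+2\,d\hat h(\hat\nu)\Big)=S_u+\kappa h^2+2\,dh(\nu)+\frac{\gamma\Gamma}{4k}\Big|\nabla\log u-\frac{2h}\Gamma\nu\Big|^2 .$$
The squared trace norm also scales by $e^{-2\omega}$. We work with $\hat g,\hat h$ from now on and drop the hats. Then $H>\pm h$ on $\partial_\pm M$. By compactness there is $\varepsilon>0$ with
$$R+\tfrac nkh^2+2\,dh(\nu)\ge\tfrac{k-1}k\big\|dF|_{\nu^\perp}\big\|_1^2+\varepsilon\quad\text{for all unit }\nu.\tag{17}$$

Attach short exterior collars to $M$. Minimize $\mathcal A$, with weight $1$, among sets that contain the collar at $\partial_-M$ and miss the collar at $\partial_+M$.

The gradient $Z$ of the inward signed distance to $\partial_-M$ satisfies $\operatorname{div}Z<h$ near $\partial_-M$. By (3), the minimizer $E$ contains a neighbourhood of $\partial_-M$. Likewise it misses a neighbourhood of $\partial_+M$. So we obtain a compact bubble $\overline\Sigma$ in the interior of $M$.

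On $\Sigma$ the mean curvature equals $h$, so $|\mathrm{II}|^2\ge h^2/k$. Inequality (2) with $u=1$, together with (17), gives (8).

By (G1) and Sard's theorem, there is $e\notin F(\mathcal S)$ that is a regular value of $F$, $F|_{\partial M}$ and $F|_\Sigma$. Count the entries of the compact curve $F^{-1}(e)$ into $E$ and its exits from $E$. This shows that the signed number of preimages of $e$ in $\Sigma$ is $\pm\deg(F|_{\partial_-M})\neq0$. This contradicts Proposition 4. ∎

## 6. Proofs of Theorem A(1) and Theorem B

In the model, put $H_0=k\phi'/\phi$. Then
$$R_{g_0}=k(k-1)\phi^{-2}-2H_0'-\tfrac nkH_0^2,\qquad\Delta_{g_0}v=v''+H_0v'.$$
Substituting (1) and writing $\varpi=v^2\phi^k$, we get
$$\mu+\kappa h_0^2+2h_0'=k(k-1)\phi^{-2},\qquad\varpi'/\varpi=\kappa h_0.\tag{18}$$
The function $h_0$ is strictly decreasing.

In both theorems there is a smooth $u>0$ with $S_u\ge\mu\circ\Theta$. In Theorem B this is assumed. In Theorem A with $\gamma=0$, take $u=1$. In Theorem A with $\gamma>0$, the manifold $M$ is connected and noncompact, so the nonnegative operator $-\gamma\Delta+R-\mu\circ\Theta$ has a positive solution. This is [FS, Theorem 1], whose proof by exhaustion and Harnack's inequality does not use completeness.

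For $x\in M$, let $\mathcal P_g(x)$ be the minimum over unit $\nu\in T_xM$ of the left side of (16), with $h=h_0\circ\Theta$. This function is continuous. By (18),
$$\mathcal P_g=\min_\nu\Big[(S_u-\mu)+2|h_0'|\big(1-|d\Theta(\nu)|\big)+\tfrac{k-1}k\Big(k^2\phi^{-2}-\big\|dF|_{\nu^\perp}\big\|_1^2\Big)\Big],\tag{19}$$
where functions of $t$ are evaluated at $\Theta$. All three terms are nonnegative, the last because
$$\big\|dF|_{\nu^\perp}\big\|_1^2\le k\big|dF|_{\nu^\perp}\big|^2\le k|dF|^2\le k^2\phi^{-2}.\tag{20}$$

**Claim.** $\mathcal P_g\equiv0$.

Suppose not. Then $\mathcal P_g\ge c>0$ on a small interior ball $B_0$.

*Spreading the positivity.* In Theorem B put $M_1=M$. In Theorem A fix a compact interval $K\subset I$ with $t_*$ in its interior. Then let $M_1$ be a compact connected smooth domain whose interior contains $\overline{B_0}\cup\Theta^{-1}(K)$.

Choose a smooth function $\vartheta$ on $M_1$ that is positive in the interior, zero on $\partial M_1$, and has all its critical points in $B_0$. To obtain one, take a Morse function with the first two properties and no boundary critical points, and move its critical points into $B_0$ by a diffeomorphism.

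Let $f\ge0$ be supported in $M_1$, and let $\delta>0$ satisfy $\delta(f+|\nabla f|)\le1$. Put $g'=e^{-2\delta f}g$, keeping $u$ and $\Phi$ fixed. The conformal change formulas give
$$e^{-2\delta f}\mathcal P_{g'}\ge\mathcal P_g+\delta\big(2k\Delta f-C_1(f+|\nabla f|)\big),$$
with $C_1$ independent of $f$ and $\delta$.

In Theorem B take $f=e^{A\vartheta}$. In Theorem A take $f=e^{-A/\vartheta}$, extended by zero. Since $|\nabla\vartheta|$ is bounded below on $M_1\setminus B_0$, for large $A$ we have in both cases
$$2k\Delta f-C_1(f+|\nabla f|)\ge f\quad\text{outside }B_0.$$
Choosing $\delta$ small then gives
$$\mathcal P_{g'}\ge\delta f\quad\text{on }M.\tag{21}$$

*The claim in Theorem B.* Here $f>0$ everywhere, so (16) holds for $g'$. On $\partial M$ the new value of $H_u$ is $e^\delta(H_u+\delta kA|\nabla\vartheta|)$. This exceeds $H_u$ if $A$ was chosen large enough. We have contradicted Proposition 5.

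*The claim in Theorem A.* By $(*)$, we have $\kappa>0$, and $X(t)=\int_{t_*}^t\varpi^{-1}$ is a diffeomorphism from $I$ onto $\mathbb R$. Choose a smooth function $\varsigma$ that vanishes near $t_*$ and equals $\operatorname{sign}(t-t_*)$ outside $K$. For $s>0$ define
$$J_s=\{\kappa s|X|<4\},\qquad z=-\frac{s\,\varsigma}{\varpi\,(1-\kappa s|X|/4)}\quad\text{on }J_s .$$
The interval $J_s$ is relatively compact in $I$. As $s\to0$, these intervals exhaust $I$ and $z\to0$ in $C^1_{\rm loc}(I)$.

Outside $K$, the functions $z$ and $h_0$ have the same sign, and (18) gives $|z'|=\kappa h_0z+\frac\kappa4z^2$. Hence
$$\mathcal Z:=\kappa\big((h_0+z)^2-h_0^2\big)-2|z'|=\tfrac\kappa2z^2>0\quad\text{on }J_s\setminus K .$$

Put $h=(h_0+z)\circ\Theta$. We have $|d\Theta|_{g'}\le e^{\delta f}\le1+2\delta f$. By (21), the left side of (16) for $g'$ and $h$ is at least
$$(1-4|z'|)\,\delta f+\mathcal Z .$$
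For small $s$ we have $|z'|\le\frac18$ on $\Theta(M_1)$, and $|\mathcal Z|<\frac12\delta f$ on the compact set $\Theta^{-1}(K)$. So (16) holds throughout $\Theta^{-1}(J_s)$.

By Sard's theorem, we can choose such an $s$ for which both endpoints of $J_s$ are regular values of $\Theta$. The nearby level sets are compact and have uniformly bounded $H_u$. Meanwhile $h\to+\infty$ at the left endpoint and $h\to-\infty$ at the right endpoint.

Thus, for a slightly smaller interval $[t_1,t_2]\subset J_s$, the band $\Theta^{-1}([t_1,t_2])$ satisfies the strict boundary inequalities of Proposition 5. The degree of $F$ on $\Theta^{-1}(t_1)$ is $\pm\deg\Phi\ne0$. This contradicts Proposition 5 and proves the claim.

**Conclusion.** Let $U=\{h_0'\circ\Theta\ne0\}$, a nonempty open set. At each point of $U$, the claim and (19) provide a unit vector $\nu$ with $|d\Theta(\nu)|=1$ and equality throughout (20). Hence $\nabla\Theta=\pm\nu$, $dF(\nu)=0$, and $\phi\,dF|_{\nu^\perp}$ is a linear isometry. Therefore $\Phi^*g_0=g$ on $\overline U$.

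On the open set $M\setminus\overline U$, the function $\Theta$ takes values in the nowhere dense set $\{h_0'=0\}$. So $d\Theta=0$ there. Since $|d\Theta|=1$ on $\overline U$ and $M$ is connected, $\overline U=M$.

Thus $\Phi$ is a proper local isometry, taking boundary to boundary in Theorem B. It is a covering of the simply connected manifold $I\times S^k$, and hence an isometry.

Finally, suppose $\gamma>0$ in Theorem B. The quotient $\chi=u/v$ satisfies $\operatorname{div}(v^2\nabla\chi)\le0$ and $\partial_{\mathbf n}\chi\ge0$. By the divergence theorem both are equalities, so $\chi$ is constant. ∎

## 7. Proof of Theorem A(2)

Let $\gamma>0$, and again write $\varpi=v^2\phi^k$.

**Case 1: $\int\varpi^{-1}$ converges at an end.** Say it converges at the left end $t_-\ge-\infty$. For compactly supported $\psi=v\chi$,
$$Q_0(\psi):=\int\gamma|\nabla\psi|^2+(R_{g_0}-\mu)\psi^2=\gamma\int v^2|\nabla\chi|^2 .$$
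By Cauchy–Schwarz, for every $x\in S^k$,
$$\chi(t,x)^2\le\Big(\int_{t_-}^t\varpi^{-1}\Big)\int_I\varpi\,(\partial_t\chi)^2(\cdot,x).\tag{22}$$
So for every compact $K\subset I\times S^k$ there is $c_K>0$ with
$$Q_0(\psi)\ge c_K\int_K\big(|\nabla\psi|^2+\psi^2\big).$$

Take a nonzero smooth $f\ge0$ supported in such a set $K$, and put $g=(1+\delta f)g_0$. The quadratic form of $-\gamma\Delta_g+R_g-\mu$ differs from $Q_0$ by at most $C\delta\int_K(|\nabla\psi|^2+\psi^2)$. It is therefore nonnegative for small $\delta>0$.

**Case 2: $\gamma\ge4n/k$.** Put $y=\sqrt\varpi$. For any warping function $\phi_1$, let
$$g=dt^2+\phi_1^2g_{S^k},\qquad H_1=k\phi_1'/\phi_1,\qquad u=\phi_1^{-k/2}y.$$
Direct computation gives
$$R_g-\gamma\frac{\Delta_gu}u=\frac{k(k-1)}{\phi_1^2}+\Big(\frac\gamma2-2\Big)H_1'+\Big(\frac\gamma4-\frac nk\Big)H_1^2-\gamma\frac{y''}y .$$
For $\phi_1=\phi$ this equals $\mu$.

Now take $\phi_1=\phi\,e^{A(t-t_*)^2}$ with $A>0$. Since $\gamma>4$, the function $\phi$ is minimal at $t_*$, and $H_0$ has the sign of $t-t_*$. Hence $H_1=H_0+2kA(t-t_*)$ satisfies $H_1^2\ge H_0^2$. It follows that
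$$R_g-\gamma\frac{\Delta_gu}u\ge\mu+(\gamma-4)kA-\frac{k(k-1)}{\phi(t_*)^2}\ge\mu$$
for large $A$. A positive supersolution gives the form inequality $-\gamma\Delta_g+R_g\ge\mu$. Clearly $g\ge g_0$ and $g\ne g_0$. ∎

**Remark.** In [CPW, Theorem 1.5], the interval $I$ is bounded, $0<\gamma<4$, and the statement includes that the bottom of the spectrum of $Q_0$ is zero. This forces $(*)$. Indeed, suppose $\int\varpi^{-1}$ converges at $t_-$. Since $\varpi$ is bounded, and decreasing for $t>t_*$, the integral $\int_I\varpi(t)\big(\int_{t_-}^t\varpi^{-1}\big)\,dt$ is finite. Then (22) makes the bottom of the spectrum positive. The right end is symmetric.

Log-concavity and vanishing of $\phi$ at the ends do not suffice by themselves. For $\phi=\sin^\alpha t$ with small $\alpha>0$, condition $(*)$ fails, and so does rigidity.
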